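# MULTIPLE ζ–MOTIVES WITHOUT THE COMBINATORICS OF THE BOUNDARY

Claude

*Autonomous unpublished manuscript*

**Contents**

1 Introduction and summary

2 The space $\overline{\mathcal M}_{0,n+3}$ and the cube

3 Convergence and the divisors $A$, $B$

4 Framed ζ–motives

## 1 Introduction and summary

**1. ζ–values and their motives.** Fix positive integers $n_1,\dots,n_m$ with $n_m\ge2$ and with sum $n$. They determine a convergent series
$$\zeta(n_1,\dots,n_m)=\sum_{0<k_1<\dots<k_m}k_1^{-n_1}\cdots k_m^{-n_m}.\tag{1}$$

Write $U_k\subset\mathbf A^k_{\mathbf Z}$ for the complement of the hyperplanes $t_i=0$, $t_i=1$, $t_i=t_j$. Then $U:=U_n$ is the moduli space of projective lines with marked points $0,t_1,\dots,t_n,1,\infty$. Let $X:=\overline{\mathcal M}_{0,n+3}$ be its compactification by stable curves, and let $D:=X-U$.

Cut $\{1,\dots,n\}$ into consecutive blocks of lengths $n_1,\dots,n_m$. Let $\varepsilon_i=1$ if $i$ begins a block, and $\varepsilon_i=0$ otherwise. Consider the form and the cell
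$$\omega:=(-1)^m\frac{dt_1}{t_1-\varepsilon_1}\wedge\dots\wedge\frac{dt_n}{t_n-\varepsilon_n},\qquad \Delta:=\{0<t_1<\dots<t_n<1\}\subset U(\mathbf R).$$
Let $\overline\Delta$ be the closure of $\Delta$ in $X(\mathbf R)$, and put $\partial\Delta:=\overline\Delta-\Delta$. Denote by $A$ the polar divisor of $\omega$ on $X$, and by $B$ the Zariski closure of $\partial\Delta$.

Goncharov and Manin proved ([GM], Theorem 4.1) that
$$\zeta^{\mathcal M}(n_1,\dots,n_m):=H^n(X-A,\;B-A\cap B)\tag{2}$$
is a mixed Tate motive unramified over $\mathbf Z$, framed by $\omega$ and $\overline\Delta$, with period (1). We give a proof in which *neither $A$ nor $B$ has to be computed*.

**2. A sketch of the proof.** There are three steps.

*The cycle.* Near any point of $\overline\Delta$, the cell fills an orthant of the normal crossing divisor $D$. A pole along a wall of this orthant would make (1) infinite. Hence $\overline\Delta$ misses $A$.

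*The motive.* The spaces involved are obtained from affine spaces over $\mathbf Z$ by deleting and adding smooth strata. One induction with the Gysin triangle therefore gives both the Tate property and the absence of ramification.

*The framing.* The form is logarithmic and has a non–zero integral, so it survives in weight $2n$. The cycle maps onto the unit cube, so it survives in weight $0$.

**3. Earlier proofs.** Most of [GM] is devoted to the statement $A\cap\overline\Delta=\emptyset$. There $\overline\Delta$ is identified with a Stasheff polytope, $A$ is found by an induction over blow-ups that relies on lemmas of Keel and of Goncharov, and the two lists of divisors are compared. Wang [W] extends this method to multiple polylogarithms. Brown ([Br], §§2, 7) avoids the induction. He constructs dihedral coordinates and an affine model of the Stasheff polytope, and obtains from them a formula for the orders of forms and a criterion of convergence. The proof below needs no polytope, no atlas of $X$, no blow-ups and no formula for the orders.

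The individual ideas have precedents. It is already noted in [GM] that convergence, combined with the description of the polytope, prevents $A$ and $B$ from sharing a component. The orthant argument is that of Belkale and Brosnan ([BB], Proposition 2.2 of the arXiv version), who apply it to an arbitrary convergent period integral after resolving singularities. Bergström and Brown ([BeBr], §3) deduce the Tate property over $\mathbf Q$ from the open strata, and Soudères [So2] studies the motives of the moduli spaces over $\mathbf Z$. Cubical coordinates were applied to these integrals and motives in [G], [Br] and [So1]. Our contribution is to show that these ideas, used on $X$ itself, give the whole theorem from the three basic facts recalled in Chapter 2.

**4. An example: $\zeta(2)$.** In the coordinates $x_1=t_1/t_2$, $x_2=t_2$, the cell is the unit square and
$$\omega=\frac{dx_1\wedge dx_2}{1-x_1x_2}.$$
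The integral converges although the pole touches the corner $(1,1)$. This is possible because three boundary curves pass through that corner, so the square is not an orthant with a wall on the pole. On $\overline{\mathcal M}_{0,5}$ these curves are separated. Putting $1-x_1=r$ and $1-x_2=ru$, we get $\omega=dr\wedge du/(1+u-ru)$, which has no pole along the new wall $r=0$.

## 2 The space $\overline{\mathcal M}_{0,n+3}$ and the cube

**1. What we need about moduli spaces.** The following facts belong to Knudsen's construction [Kn].

(M1) $X$ is smooth and projective over $\mathbf Z$, and $D$ is a strict normal crossing divisor relative to $\mathbf Z$ with geometrically irreducible components. In particular, all intersections of components are smooth over $\mathbf Z$.

(M2) Call a *stratum* a non–empty locus of points that lie on a given set of components of $D$ and on no other. Each stratum is isomorphic over $\mathbf Z$ to a product of schemes $U_k$, with one factor for each component of the stable curve.

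(M3) The cross–ratio of any four marked points extends to a morphism $X\to\mathbf P^1$, namely the morphism that forgets the other points.

**2. The map to the cube.** Put $t_{n+1}:=1$ and $x_i:=t_i/t_{i+1}$, so that $t_i=x_i\cdots x_n$. Since $x_i$ is a cross–ratio of $0,t_i,t_{i+1},\infty$, we get a morphism
$$x=(x_1,\dots,x_n):X\to(\mathbf P^1)^n.$$
It restricts to a diffeomorphism $\Delta\to(0,1)^n$ preserving the standard orientations. Let $\Gamma\subset(\mathbf P^1)^n$ be the union of the divisors $x_i=0$ and $x_i=1$.

**Lemma 2.1.** *We have $x(B)\subset\Gamma$.*

**Proof.** Let $p$ be the limit of a sequence $p_k\in\Delta$. Then $x(p)\in[0,1]^n$. If $x(p)$ lies in the open cube, then $p_k=(x|_\Delta)^{-1}(x(p_k))$ converges inside $\Delta$, so $p\in\Delta$. Thus $x$ sends $\partial\Delta$ to the boundary of the cube. The Zariski closed set $x^{-1}(\Gamma)$ therefore contains $\partial\Delta$, and hence contains $B$. ∎

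## 3 Convergence and the divisors $A$, $B$

**1. The integral.** We recall the proof of the Leibniz–Kontsevich formula. Let $y_j$ be the product of the $x_i$ over the $j$–th block. If $i$ begins this block, then $t_i=y_j\cdots y_m$. Since $\bigwedge dt_i/t_i=\bigwedge dx_i/x_i$, on $\Delta$ we have
$$\omega=\prod_{j=1}^m\frac{y_j\cdots y_m}{1-y_j\cdots y_m}\,\bigwedge_{i}\frac{dx_i}{x_i}=\sum_{0<k_1<\dots<k_m}y_1^{k_1}\cdots y_m^{k_m}\,\bigwedge_i\frac{dx_i}{x_i}.$$
All terms are positive, so we may integrate them one at a time over the cube:
$$\int_\Delta|\omega|=\int_\Delta\omega=\zeta(n_1,\dots,n_m)\in(0,\infty).\tag{3}$$

**2. Orthants.** The next statement replaces the computation of both divisors.

**Proposition 3.1.** *Let $E$ be a component of $D$ that meets $\overline\Delta$.*

*(i) $E\cap\overline\Delta$ is Zariski dense in $E$.*

*(ii) $\omega$ has no pole along $E$.*

**Proof.** Take $p\in E\cap\overline\Delta$. By (M1), there are algebraic local coordinates $z_1,\dots,z_n$ at $p$, defined over $\mathbf R$, in which
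$$D=\{z_1\cdots z_k=0\},\qquad E=\{z_1=0\}.$$
We work in a small real neighbourhood $\{|z_i|<\delta\}$ of $p$. The complement of $D$ in it consists of $2^k$ connected orthants, and $\Delta$ meets at least one of them. Since $\Delta$ is a connected component of $U(\mathbf R)$, it contains that orthant. After changing signs, we may assume that $\{z_1,\dots,z_k>0\}\subset\Delta$. Then the wall
$$\Pi:=\{z_1=0,\ z_2,\dots,z_k>0\}$$
lies in $\overline\Delta$. It is a non–empty open subset of $E(\mathbf R)$, and $E$ is smooth and geometrically irreducible. Hence $\Pi$ is Zariski dense in $E$, which proves (i).

Write $\omega=z_1^{-a}g\,dz_1\wedge\dots\wedge dz_n$, where the rational function $g$ has order zero along $E$. By density, $g$ is regular and non–zero at some point of $\Pi$. Integrate over a small half–box inside $\Delta$ based at this point. We get
$$\int_\Delta|\omega|\ \ge\ c\int_0^{\delta'}z_1^{-a}\,dz_1$$
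with $c,\delta'>0$. By (3), this forces $a\le0$. ∎

**Corollary 3.2.** *$A$ and $B$ are unions of components of $D$ with no component in common, and $A\cap\overline\Delta=\emptyset$. The oriented cell defines a class*
$$[\overline\Delta]\in H_n\big((X-A)(\mathbf C),\,(B-A\cap B)(\mathbf C);\,\mathbf Z\big).$$

**Proof.** The form $\omega$ is regular on $U$, so $A$ is a union of components of $D$. By (ii), none of them meets $\overline\Delta$. On the other hand, $\partial\Delta\subset D$ because $\Delta$ is closed in $U(\mathbf R)$. So by (i), $B$ is the union of the components that do meet $\overline\Delta$.

Cut the compact manifold $X(\mathbf R)$ along $D(\mathbf R)$, that is, separate the closed orthants in each chart. The piece with interior $\Delta$ is a compact oriented manifold with corners. It maps smoothly onto $\overline\Delta$, and its boundary goes to $B$. This is the required relative cycle. ∎

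## 4 Framed ζ–motives

**1. Background.** Let $\mathcal D_T$ be the triangulated subcategory generated by the objects $\mathbf Q(k)$ in Voevodsky's category of motives over $\mathbf Q$ with rational coefficients [V]. It is stable under duality. Mixed Tate motives over $\mathbf Q$ form the heart of its canonical $t$–structure [L]. For their weights and realizations, see [DG], §1. As in [GM], we use the following criterion ([DG], Proposition 1.7 of the arXiv version).

(R) For primes $l\ne p$, a mixed Tate motive is unramified at $p$ if and only if its $l$–adic realization is.

Let $A'$, $B'$ be any unions of components of $D$ with no component in common. For a set $I$ of components of $B'$, let $B'_I$ be their intersection, with $B'_\emptyset=X$, and put $Y_I:=B'_I-A'\cap B'_I$. Alternating sums of inclusions give a complex of smooth schemes
$$\dots\to\coprod_{|I|=2}Y_I\to\coprod_{|I|=1}Y_I\to Y_\emptyset,\tag{4}$$
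with $Y_\emptyset$ in degree $0$. It computes the cohomology of the pair $(X-A',B'-A'\cap B')$. Once its motive is known to lie in $\mathcal D_T$, the motive $H^n(X-A',B'-A'\cap B')$ is defined as the $n$–th cohomology object of the dual.

A *framing* of a mixed Tate motive $M$ is a pair of non–zero morphisms
$$\mathbf Q(-n)\to\mathrm{Gr}^W_{2n}M,\qquad \mathbf Q(0)\to(\mathrm{Gr}^W_0M)^\vee.$$
Suppose that the weights of $M$ lie in $[0,2n]$. Since $\mathrm{Gr}^W_{2k}M$ is a sum of copies of $\mathbf Q(-k)$, we have
$$\mathrm{Hom}(\mathbf Q(-n),\mathrm{Gr}^W_{2n}M)=\mathrm{Gr}^W_{2n}M_{\rm DR}\cong F^nM_{\rm DR},$$
$$\mathrm{Hom}(\mathbf Q(0),(\mathrm{Gr}^W_0M)^\vee)=(W_0M_{\rm Betti})^\vee.$$
So a framing is provided by

(F1) a non–zero vector $v\in F^nM_{\rm DR}$;

(F2) a functional $\gamma$ on $M_{\rm Betti}$ whose restriction to $W_0M_{\rm Betti}$ is non–zero.

The *period* of this framing, for the lift $\gamma$ of its second member, is $\langle v,\gamma\rangle$.

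**2. The theorem.**

**Theorem 4.1** (Goncharov–Manin). *(i) For all $A'$, $B'$ as above, $H^n(X-A',B'-A'\cap B')$ is a mixed Tate motive unramified over $\mathbf Z$. In particular, this holds for $\zeta^{\mathcal M}(n_1,\dots,n_m)$.*

*(ii) The classes of $\omega$ and $\overline\Delta$ frame $\zeta^{\mathcal M}(n_1,\dots,n_m)$, and the period is $\zeta(n_1,\dots,n_m)$.*

**Proof of (i).** Call a smooth quasi–projective scheme $\pi_Y:Y\to\mathrm{Spec}\,\mathbf Z$ *good* if

- the motive $\mathsf M(Y)$ of its generic fibre lies in $\mathcal D_T$, and
- for all $q$ and all primes $l$, the sheaf $R^q\pi_{Y*}\mathbf Q_l$ is lisse on $\mathrm{Spec}\,\mathbf Z[1/l]$.

Affine spaces are good by homotopy invariance ([V]; [SGA4], XV, §2).

Let $Z\subset Y$ be closed of pure codimension $c$, with both schemes smooth over $\mathbf Z$. There are Gysin triangles ([V], 3.5.4; [SGA4], XVI, §3)
$$\mathsf M(Y-Z)\to\mathsf M(Y)\to\mathsf M(Z)(c)[2c]\to,$$
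$$R\pi_{Z*}\mathbf Q_l(-c)[-2c]\to R\pi_{Y*}\mathbf Q_l\to R\pi_{(Y-Z)*}\mathbf Q_l\to.$$
Lisse sheaves are stable under kernels, cokernels and extensions. Therefore:

$(*)$ *If $Z$ is good, then $Y$ is good if and only if $Y-Z$ is good.*

We claim that every product $P=U_{k_1}\times\dots\times U_{k_r}$ is good, and argue by induction on $d=\sum k_i$. Stratify $\mathbf A^k$ according to which of $0,1,t_1,\dots,t_k$ coincide. Since $0\neq1$ in every characteristic, each stratum is isomorphic over $\mathbf Z$ to $U_j$, where $j$ counts the distinct values other than $0$ and $1$. Only the open stratum has $j=k$. Taking products, we stratify $\mathbf A^d$ by $P$ and by products of smaller dimension, which are good by induction. Delete the latter in order of increasing dimension, so that each is closed at the moment of its deletion. By $(*)$, $P$ is good.

Each non–empty $Y_I$ is smooth by (M1). It is a union of strata of $X$, and these are good by (M2) and the claim. Deleting strata in the same way until only the open one remains, we see from $(*)$ that $Y_I$ is good. Hence the motive of (4) lies in $\mathcal D_T$, and its dual has mixed Tate cohomology objects.

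Let $j$ be the inclusion of $X-(A'\cup B')$ in $Y_\emptyset$. The $l$–adic realization of our motive is the stalk of $R^n\pi_{Y_\emptyset*}(j_!\mathbf Q_l)$ at $\mathrm{Spec}\,\overline{\mathbf Q}$. The constant sheaves on the terms of (4) form a resolution of $j_!\mathbf Q_l$. This gives a spectral sequence of sheaves on $\mathrm{Spec}\,\mathbf Z[1/l]$,
$$E_1^{s,q}=\bigoplus_{|I|=s}R^q\pi_{Y_I*}\mathbf Q_l\ \Longrightarrow\ R^{s+q}\pi_{Y_\emptyset*}(j_!\mathbf Q_l).$$
Its terms are lisse, so its abutment is lisse. Thus for every $l$ the $l$–adic realization is unramified outside $l$, and (R) applies. By Corollary 3.2, we may take $A'=A$ and $B'=B$.

**Proof of (ii).** Let $M$ be the motive (2). As the $n$–th cohomology of a pair of varieties, it has weights in $[0,2n]$ (see [D]).

The space $M_{\rm DR}$ is the $n$–th hypercohomology of the total complex formed by the logarithmic complexes $\Omega^\bullet_{B_I}(\log(A\cap B_I))$, and $F^n$ comes from the forms of degree $\ge n$ (see [D]). Since $\dim B_I<n$ for $I\neq\emptyset$, these forms make up the single sheaf $\Omega^n_X(\log A)$. Up to sign, $\omega$ is a product of logarithmic differentials of units on $U$, so its poles are simple. It is therefore a section of this sheaf and defines a class $[\omega]\in F^nM_{\rm DR}$.

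By Corollary 3.2, $[\overline\Delta]$ is a functional on $M_{\rm Betti}$, and by (3),
$$\langle[\omega],[\overline\Delta]\rangle=\int_\Delta\omega=\zeta(n_1,\dots,n_m)\neq0.$$
This gives (F1) and the value of the period.

It remains to check (F2). By Lemma 2.1, $x$ is a morphism of pairs
$$(X-A,\;B-A\cap B)\to((\mathbf P^1)^n,\Gamma).$$
By the Künneth formula,
$$H^n((\mathbf P^1)^n,\Gamma)=H^1(\mathbf P^1,\{0,1\})^{\otimes n}=\mathbf Q(0),$$
with a generator $e$ that takes the value $1$ on the cube $[0,1]^n$. Hence $x^*e\in W_0M_{\rm Betti}$. The map $x$ sends $\partial\Delta$ to the boundary of the cube, and it sends $\Delta$ diffeomorphically onto the interior, preserving orientation. So $x_*[\overline\Delta]$ is the class of the cube, and
$$\langle x^*e,[\overline\Delta]\rangle=1.$$
This proves (F2) and completes the proof of the theorem. ∎

**3. Concluding remarks.** Our framing is the one of [GM]. The natural maps to $\mathrm{Gr}^W_{2n}H^n(X-A)$ and $\mathrm{Gr}^W_0H_n(X,B)$ send its members to the classes of the form and of the cell, which is how it is specified there. We have only moved the sign $(-1)^m$ into the form.

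The paper [GM] also lists the components of $A$ and $B$. The proof above did not use these lists. We derive them here so that the theorem is also available to a reader who takes them as the definitions.

Label the marked points by $S=\{0,s_1,\dots,s_n,1,\infty\}$, in this cyclic order. A component $E$ of $D$ corresponds to a partition $S=T\sqcup T'$ with $|T|,|T'|\ge2$. Name the parts so that $T$ contains at most one of $0,1,\infty$. Let $a\in T$ be that label if there is one, and any element of $T$ otherwise. Put
$$S(a):=\begin{cases}\{s_i\mid\varepsilon_i=a\}&\text{if }a=0,1,\\ \{s_1,\dots,s_n\}&\text{if }a=\infty,\\ \emptyset&\text{otherwise.}\end{cases}$$

**Proposition 4.2** (cf. [GM], Propositions 2.1 and 3.1). *$E\subset A$ if and only if $T-\{a\}\subset S(a)$. Moreover, $E\subset B$ if and only if $T$ is an arc of the cyclic order.*

**Proof.** Use the coordinate $z=t$ on $\mathbf P^1$, or $z=1/t$ if $a=\infty$, and let $z_s$ be the position of the point $s$. Choose $b\in T-\{a\}$ and write
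$$z_s=z_a+ru_s\quad(s\in T),\qquad u_a=0,\quad u_b=1.$$
Take as coordinates $r$, the remaining $u_s$, and the non–constant $z_s$ with $s\in T'\cup\{a\}$. Let $V\subset\mathbf A^n$ be the open set where the $u_s$ are pairwise distinct and each point of $T'$ differs from all other marked points.

Blowing up $\{r=0,\ z=z_a\}$ in $V\times\mathbf P^1$ gives a family of stable curves. The resulting morphism $V\to X$ is bijective on complex points onto $U\cup E^\circ$, where $E^\circ$ is the open stratum of $E$. Both varieties are smooth, so this is a chart, in which $E^\circ=\{r=0\}$.

The Jacobian of the substitution is $\pm r^{|T|-2}$. The $i$–th denominator of $\omega$ contributes one factor $r$ if $s_i\in T\cap S(a)$, and none otherwise. For $a=\infty$, this follows from $dt/(t-\varepsilon)=-dz/(z(1-\varepsilon z))$. Hence
$$\mathrm{ord}_E\,\omega=|T|-2-|T\cap S(a)|.$$
Since $a\notin S(a)$, this is negative exactly when $T-\{a\}\subset S(a)$.

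By Proposition 3.1(i) and the proof of Corollary 3.2, $E\subset B$ if and only if $\overline\Delta$ meets $E^\circ$. If it does, then at a nearby point of $\Delta$ the points of $T$ lie in a short interval containing no point of $T'$, so $T$ is an arc. Conversely, let $T$ be an arc. Start at any point of $\Delta$ and shrink $r$ to $0$, keeping the other coordinates fixed. This path stays in $\Delta$ for $r\ne0$ and ends on $E^\circ$. ∎
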